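\documentclass[aps,pra,notitlepage,onecolumn]{revtex4-2}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Ai}{Ai}
\newtheorem{result}{Result}
\newcommand{\T}{\mathbf{T}}
\newcommand{\En}{\mathcal{E}}

\begin{document}

\title{Dynamics-based quantumness certification of Gaussian states up to the algebraic maximum using nearly harmonic traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dynamics-based certification of quantumness uses the probability $P_3$ that the position of a particle is positive at one of three times. For suitable dynamics, classical theory obeys $P_3\leq 2/3$. The quantum harmonic oscillator reaches $0.709$, cannot reach $0.731$, and needs a negative Wigner function for any violation. In this work, we prove that $P_3$ can be arbitrarily close to $1$ for a particle in a static convex trap. Gaussian states suffice, even thermal ones, which answers a question of Zaw and Scarani. The trap is isochronous, its force is arbitrarily close to the harmonic one, and the classical bound holds at all energies. We also show that any smooth trap whose return time has a nondegenerate maximum gives universal scores in the semiclassical limit. For a deep Morse potential, they exceed $0.72$ with general states and $0.67$ with Gaussian states.
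\end{abstract}

\maketitle

\section{Introduction}

A test of quantumness for a mechanical system is most useful when both the measurement and the preparation are simple. Tsirelson's protocol \cite{tsirelson,Zaw2022} meets the first requirement: One records the sign of the position, once per round, at one of three randomly chosen times. A classical harmonic oscillator is found on the positive side with probability $P_3\leq\frac23$, and some quantum states do better. The preparation is demanding, however, because these states must have a negative Wigner function. The violation is also small.

Zaw and Scarani \cite{source} carried the protocol over to time-independent Hamiltonians with one degree of freedom. They gave a condition under which the classical bound remains $\frac23$, usually within an energy window, and found violations numerically for four systems. They asked whether some dynamics allows Wigner-positive or even Gaussian states to violate the bound. They also proposed optimizing the Hamiltonian in order to certify a given state.

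Later work has concentrated on uniform precessions. It includes new inequalities \cite{Plavala}, an experiment with a nuclear spin \cite{Vaartjes}, and studies of the dynamical assumption \cite{Garg}, of dissipation \cite{Huynh}, and of superpositions of Gaussian states \cite{Zhang}. The largest score of the harmonic oscillator, over all three probing times for which the classical bound is $\frac23$, obeys \cite{allangles}
\begin{equation}\label{eq:harmonic}
0.709\,364\leq\mathbf{P}_3^\infty\leq0.730\,822,
\end{equation}
and it is conjectured there to be at most $0.709\,511$. To our knowledge, scores close to $1$ have been obtained only with specially designed observables of finite-dimensional systems \cite{ZWS}. Related tests are based on probability backflow. There, the classical bounds on a probability are violated by about $0.04$ in the original setting \cite{BM}, by about $0.13$ for general states on the line \cite{PG}, and by at least $\frac12$ on a ring \cite{KPG}. The corresponding quantity here is $3P_3-2$.

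In this paper, we address both questions of Ref.~\cite{source}. We construct static traps in which every state, once displaced in phase space, scores arbitrarily close to the algebraic maximum $P_3=1$, while no classical state of any energy exceeds $\frac23$ (Sec.~\ref{sec:nearly}). We then turn to traps that are given rather than designed. We prove that a simple condition on the classical return time guarantees a quantum-classical gap that survives as $\hbar\to0$ (Sec.~\ref{sec:given}). Finally, we verify this condition for the Morse potential (Sec.~\ref{sec:morse}). All results are analytic.

Several ingredients are borrowed. Recovering a potential from its oscillation times is a textbook method \cite{Landau}, and our parametrization of isochronous potentials goes back to Urabe \cite{Urabe}. Expanding about a classical orbit is standard in semiclassical analysis \cite{Hagedorn,CR}. Riera-Campeny \emph{et al.}~\cite{Riera} used such an expansion to approximate the non-Gaussian evolution of a narrow wave packet in a wide anharmonic potential, and our two limit formulas are rigorous relatives of their approximation. It is also known that cubic potentials create Wigner negativity from Gaussian states (see, e.g., Ref.~\cite{Schlegel}), and that the negativity behind a classically forbidden probability may reside in the observable \cite{LinDahlsten}.

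We begin by recalling the protocol and explaining the mechanism.

\section{Revisiting the protocol for time-independent Hamiltonians}

\subsection{Overview of the protocol}

We consider a particle of unit mass with $H=P^2/2+V(X)$, where $V$ is smooth and bounded below. Such an $H$ is essentially self-adjoint on the smooth functions of compact support \cite[Theorem X.28]{RS}. A round of the protocol of Ref.~\cite{source} has three steps.

(1) A state is prepared.

(2) It evolves under $H$ for a time drawn uniformly from $\{0,\T/3,2\T/3\}$.

(3) The position is measured.

With $\pos(x)=[1+\sgn(x)]/2$, the score is
\begin{equation}
P_3(\T)=\frac13\sum_{k=0}^2\bigl\langle\pos[X(k\T/3)]\bigr\rangle .
\end{equation}

For classical trajectories of energy $E$, let $\Delta t_+(E)$ be the longest uninterrupted stay in $x\geq0$. Let $\Delta t_-(E)$ be the shortest completed excursion into $x<0$, or $\infty$ if there is none. A particle that remains at the origin scores $\frac12$ and is left out of these definitions. The condition of Ref.~\cite{source} is
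\begin{equation}\label{eq:condition}
\Delta t_+(E)\leq 2\T/3,\qquad \Delta t_-(E)\geq\T/3 .
\end{equation}
It implies $P_3\leq\frac23$ for every classical state supported on such energies.

Since we need the case of equality, we recall the reason. A trajectory that scores more than $\frac23$ has $x\geq0$ at all three probing times and $x=0$ at no more than one of them. If $x\geq0$ throughout $[0,2\T/3]$, this stay cannot be extended, so $x$ vanishes at both ends. Otherwise, an excursion into $x<0$ lies between two consecutive probing times. It must fill that whole interval, so $x$ again vanishes at two probing times. Both cases are contradictory.

\subsection{Probing at the shortest allowed duration}

Take $\hbar=1$ and $V(x)=x^2/2$, for which Eq.~\eqref{eq:condition} reads $3\pi/2\leq\T\leq3\pi$. At $\T=3\pi/2$, the three measured observables are $X$, $P$, and $-X$, and no violation is possible. Suppose now that a weak anharmonicity shifts the last one by a function $\Phi'$ of the momentum. The score becomes the expectation value of
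\begin{equation}\label{eq:QPhi}
Q_\Phi=\tfrac13\bigl\{\pos(X)+\pos(P)+\pos[-X-\Phi'(P)]\bigr\}.
\end{equation}
If $\Phi'\geq0$, the first and third terms add up to at most $1$ in classical theory. In quantum theory,
\begin{equation}\label{eq:conj}
X+\Phi'(P)=e^{i\Phi(P)}Xe^{-i\Phi(P)},
\end{equation}
so $\Phi$ matters only modulo $2\pi$. A staircase that rises in steps slightly smaller than $2\pi$ then acts like a \emph{decreasing} function, much as a filmed wheel may appear to turn backward. The quantum particle is shifted in one direction, although no classical trajectory is. We now realize this situation with a static potential.

\section{Protocol for nearly harmonic traps}\label{sec:nearly}

In this section, $\hbar=1$ and $H_0=(P^2+X^2)/2$. Let $\Phi$ be smooth, odd, and nondecreasing, with $\Phi'$ supported in a compact set that excludes the origin.

\subsection{Construction of the trap}

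Define the smooth functions
\begin{equation}
h(z):=\frac1\pi\int_0^{\pi/2}\Phi'(z\sin s)\,ds,\qquad W(z):=z\,h(z).
\end{equation}
Here $h$ is even and $h(0)=0$. For $z>0$,
\begin{equation}\label{eq:abel}
h(z)=\frac1\pi\int_0^z\frac{\Phi'(w)\,dw}{\sqrt{z^2-w^2}} .
\end{equation}
If $\Phi'$ is supported in $[-L,L]$, this gives $W(z)=\pi^{-1}\int_0^L\Phi'(w)(1-w^2/z^2)^{-1/2}dw$ for $z>L$. Hence $W$, $h$, and all their derivatives are bounded.

These functions satisfy
\begin{equation}\label{eq:identities}
\int_0^\pi W(p\sin s)\,ds=\Phi(p),\qquad p\int_0^\pi h'(p\sin s)\,ds=\Phi'(p).
\end{equation}
The first identity is the known solution of Schl\"omilch's integral equation \cite{WW}. Both of its sides are odd, and for $p>0$, Eq.~\eqref{eq:abel} turns the left-hand side into
\begin{equation}
2\int_0^p\frac{z\,h(z)\,dz}{\sqrt{p^2-z^2}}
=\frac2\pi\int_0^pdw\,\Phi'(w)\int_w^p\frac{z\,dz}{\sqrt{(p^2-z^2)(z^2-w^2)}}=\Phi(p),
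\end{equation}
since the inner integral equals $\pi/2$. Differentiating gives $\Phi'(p)=\int_0^\pi[h(p\sin s)\sin s+p\,h'(p\sin s)\sin^2s]\,ds$. An integration by parts with $h(0)=0$ replaces the first term by $p\,h'(p\sin s)\cos^2s$, which proves the second identity.

For $R\geq1$ with $R^2\geq2\|h'\|_\infty$, we define the potential $V_R$ parametrically by
\begin{equation}\label{eq:trap}
x=u-\frac{h(u/R)}{R},\qquad V_R(x)=\frac{u^2}{2},\qquad u\in\mathbb{R}.
\end{equation}
Since $\frac12\leq dx/du\leq\frac32$, the potential is smooth, and $x$ has the same sign as $u$. Setting $z=u/R$, we find
\begin{equation}
V_R(x)=\frac{x^2}{2}+W_R\Bigl(\frac xR\Bigr),\qquad\text{where}\quad
W_R\Bigl(z-\frac{h(z)}{R^2}\Bigr)=W(z)-\frac{h(z)^2}{2R^2}.
\end{equation}
Each derivative of the inverse of $z\mapsto z-h(z)/R^2$ is bounded uniformly in $R$, so the same holds for $W_R$. Therefore, as $R\to\infty$,
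\begin{equation}\label{eq:small}
\|W_R-W\|_\infty=O(R^{-2}),\qquad
\Bigl\|\frac{d^j}{dx^j}\Bigl(V_R-\frac{x^2}{2}\Bigr)\Bigr\|_\infty=O(R^{-j})\quad\text{for each }j\geq1 .
\end{equation}

\subsection{Classical bounds}

An orbit of energy $E>0$ can be written as $u=\sqrt{2E}\sin s$ and $\dot x=\sqrt{2E}\cos s$. Hamilton's equations then give $dt=(dx/du)\,ds$. We integrate over $0\leq s\leq\pi$ and over $\pi\leq s\leq2\pi$, using Eq.~\eqref{eq:identities} and the fact that $h'$ is odd, to obtain
\begin{equation}\label{eq:times}
\Delta t_\pm(E)=\pi\mp\frac{\Phi'(p_E)}{R^2p_E},\qquad p_E:=\frac{\sqrt{2E}}{R}.
\end{equation}
This is exact. Every orbit has period $2\pi$, and $\Delta t_+(E)\leq\pi\leq\Delta t_-(E)$. The bound $P_3\leq\frac23$ thus holds for all classical states and all $3\pi/2\leq\T\leq3\pi$, as for the harmonic oscillator.

\subsection{Quantized system}

Let $S_R$ be the squeezing operator with $S_R^\dagger XS_R=X/R$ and $S_R^\dagger PS_R=RP$. We prepare $S_R\rho S_R^\dagger$ for a fixed state $\rho$ and let it evolve under $H=P^2/2+V_R(X)$. The unitary $\Omega_R(t):=S_R^\dagger e^{iH_0t}e^{-iHt}S_R$ satisfies
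\begin{equation}
i\partial_t\Omega_R(t)=W_R[A_R(t)]\,\Omega_R(t),\qquad A_R(t):=P\sin t+R^{-2}X\cos t .
\end{equation}
Compare it with $\Omega(t):=\exp[-i\int_0^tW(P\sin s)\,ds]$. Both generators are bounded and strongly continuous in $t$, so Duhamel's formula gives, for every vector $f$,
\begin{equation}\label{eq:duhamel}
\|[\Omega_R(t)-\Omega(t)]f\|\leq\int_0^t\bigl\|\{W_R[A_R(s)]-W(P\sin s)\}\,\Omega(s)f\bigr\|\,ds .
\end{equation}
If self-adjoint operators converge on a common core, then any bounded continuous function of them converges strongly \cite[Theorems VIII.25 and VIII.20]{RS}. This applies to $A_R(s)\to P\sin s$, with the Schwartz functions as the core. Together with Eq.~\eqref{eq:small}, it shows that the integrand in Eq.~\eqref{eq:duhamel} tends to zero for each $s$. By dominated convergence, $\Omega_R(t)\to\Omega(t)$ strongly.

The measured observables are
\begin{equation}
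S_R^\dagger\pos[X(t)]S_R=\Omega_R^\dagger(t)\pos[A_R(t)]\,\Omega_R(t).
\end{equation}
At $t=0$, $\pi/2$, and $\pi$, the middle factor equals $\pos(X)$, $\pos(P)$, and $\pos(-X)$, respectively, for every $R$. Moreover, $\Omega(\pi/2)$ commutes with $P$, and $\Omega(\pi)=e^{-i\Phi(P)}$ by Eq.~\eqref{eq:identities}. Decomposing $\rho$ into pure states and using Eq.~\eqref{eq:conj}, we conclude that
\begin{equation}\label{eq:limit}
\lim_{R\to\infty}P_3(3\pi/2)=\operatorname{tr}(\rho\,Q_\Phi).
\end{equation}

\subsection{Quantum violation}

It remains to choose $\Phi$. Let $\sigma$ be smooth and nondecreasing, with $\sigma(s)=0$ for $s\leq0$ and $\sigma(s)=1$ for $s\geq1$. For $\ell>0$ and an integer $N>\ell/2\pi$, take
\begin{equation}\label{eq:stairs}
\Phi_N(p):=\sgn(p)\Bigl(2\pi-\frac{\ell}{N}\Bigr)\sum_{j=1}^{N^2}\sigma\bigl(N^2|p|-Nj\bigr).
\end{equation}
This function has all the required properties. Its $j$th step occupies $j/N\leq|p|\leq j/N+1/N^2$. For $|p|\leq N$ outside the steps, the sum equals $\lfloor N|p|\rfloor$, so
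\begin{equation}
\bigl|e^{-i\Phi_N(p)}-e^{i\ell p}\bigr|\leq\ell/N .
\end{equation}
The steps cover a length of at most $2L/N$ in any fixed interval $[-L,L]$. Therefore $e^{-i\Phi_N(P)}\to e^{i\ell P}$ strongly, and
\begin{equation}\label{eq:limitN}
\lim_{N\to\infty}\operatorname{tr}(\rho\,Q_{\Phi_N})=\tfrac13\bigl\langle\pos(X)+\pos(P)+\pos(\ell-X)\bigr\rangle_\rho .
\end{equation}
The expectation of $\pos(\ell-X)$ tends to $1$ as $\ell\to\infty$. We now choose $\ell$, then $N$, and then $R$ sufficiently large. Equations~\eqref{eq:small}, \eqref{eq:times}, \eqref{eq:limit}, and \eqref{eq:limitN} prove our main result.

\begin{result}\label{res:main}
For every state $\rho$, every $\epsilon>0$, and every integer $n\geq2$, there are a smooth potential $V$ and a squeezing factor $R$ with the following properties.

(a) The derivatives of $V(x)-x^2/2$ of orders $1,\dots,n$ are bounded in modulus by $\epsilon$ on the whole line. In particular, $V$ is strictly convex if $\epsilon<1$.

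(b) All classical orbits have period $2\pi$. All classical states obey $P_3(\T)\leq\frac23$ for $3\pi/2\leq\T\leq3\pi$.

(c) The quantum state $S_R\rho S_R^\dagger$ achieves
\begin{equation}\label{eq:main}
P_3(3\pi/2)\geq\tfrac13\bigl[1+\langle\pos(X)\rangle_\rho+\langle\pos(P)\rangle_\rho\bigr]-\epsilon .
\end{equation}
\end{result}

Three consequences follow.

\textit{(1) Gaussian states approach the algebraic maximum.} Displacing any state far enough into the quadrant $x,p>0$ brings the right-hand side of Eq.~\eqref{eq:main} arbitrarily close to $1-\epsilon$. Displacement and squeezing preserve Gaussianity. For example, if $\rho$ is a Gaussian state whose mean position and momentum both lie three standard deviations above zero, the score exceeds $0.999$ in a suitable trap. Purity plays no role, so displaced thermal states of any temperature qualify.

\textit{(2) No squeezing operation is needed.} Suppose that $\rho$ describes a particle of mass $m$, with lengths measured in some unit $L_0$. If the trap frequency is $\omega_0=\hbar/(mL_0^2R^2)$, then $S_R$ is simply the conversion to the natural units of the trap. One only has to release the state into a wide trap.

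\textit{(3) Every state can be certified as it is.} Orient the axis so that $\langle\pos(P)\rangle_\rho\geq\frac12$, and place the center of the trap far enough to the left of the state. Any score below $\frac56$ is then exceeded without any operation on the state.

\subsection{Comparison with the harmonic approximation}

Result~\ref{res:main} is consistent with Eq.~\eqref{eq:harmonic}, since the motion is not exactly a uniform precession. It shows that Eq.~\eqref{eq:harmonic} is unstable under arbitrarily small changes of the force, even when the period is unchanged.

Stability is recovered if the potential itself is controlled. Let $\Pi$ be a projector and $U=e^{iH_0t}e^{-iHt}$. Then
\begin{equation}
\|U^\dagger\Pi U-\Pi\|=\bigl\|[\Pi-\tfrac12,U-1]\bigr\|\leq\|U-1\|\leq t\,\|V-x^2/2\|_\infty .
\end{equation}
Averaging over the probing times, the score of any state differs from its harmonic value by at most $\frac{\T}{3}\|V-x^2/2\|_\infty$. Property (a) therefore cannot be extended to order zero. The potential must change by at least a fixed fraction of $\hbar\omega_0$, although it may do so arbitrarily slowly.

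\section{Protocol for a given trap}\label{sec:given}

The traps above were designed for the task. We now fix $V$, restore $\hbar$, and study the limit $\hbar\to0$. Physically, this is the limit of a heavy particle or a deep trap.

\subsection{Classical bounds}

Let $x(t,v)$ be the trajectory that leaves the origin with velocity $v>0$, and let $\tau(v)$ be its first return time. The return velocity is $-v\neq0$, so $\tau$ is smooth wherever it is finite. We assume that $\tau$ has a nondegenerate maximum at some $v_*>0$, and set
\begin{equation}\label{eq:kappa}
\tau_*:=\tau(v_*),\qquad\T:=\tfrac32\tau_*,\qquad\kappa:=-\tfrac12v_*\tau''(v_*)>0 .
\end{equation}
For the protocol to certify quantumness, Eq.~\eqref{eq:condition} must hold for this $\T$, either at all energies or in an open interval around $E_*=v_*^2/2+V(0)$.

Write $q_t:=x(t,v_*)$. Let $a(t)$ and $b(t)$ solve the linearized equation $\ddot y=-V''(q_t)y$, with $a(0)=\dot b(0)=1$ and $\dot a(0)=b(0)=0$. At $v=v_*$, we have $b=\partial_vx$. The second derivative $b_2:=\partial_v^2x$ satisfies $\ddot b_2=-V''(q_t)b_2-V'''(q_t)b^2$ with vanishing initial data.

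Differentiating $x(\tau(v),v)=0$ once and twice at $v_*$ gives $b(\tau_*)=0$ and $b_2(\tau_*)=v_*\tau''(v_*)=-2\kappa$. The velocity also solves the linearized equation, so $\dot q_t=v_*a(t)-V'(0)b(t)$. This yields $a(\tau_*)=-1$, and the Wronskian $a\dot b-\dot ab=1$ yields $\dot b(\tau_*)=-1$. Finally, we integrate $\frac{d}{dt}(\dot bb_2-b\dot b_2)=V'''(q_t)b^3$. Altogether,
\begin{equation}\label{eq:orbit}
a(\tau_*)=-1,\qquad b(\tau_*)=0,\qquad\int_0^{\tau_*}V'''(q_t)\,b(t)^3\,dt=2\kappa .
\end{equation}

\subsection{Quantized system}

Let $\delta:=(\hbar/\kappa)^{1/3}$. For a normalized Schwartz function $f(\xi)$, we prepare
\begin{equation}\label{eq:packet}
(Df)(x):=\frac{e^{iv_*x/\hbar}}{\sqrt{\kappa\delta^2}}\,f\Bigl(\frac{x}{\kappa\delta^2}\Bigr).
\end{equation}
The map $D$ is unitary and takes Gaussian states to Gaussian states. With $\eta:=-i\partial_\xi$, it satisfies $D^\dagger XD=\kappa\delta^2\xi$ and $D^\dagger(P-v_*)D=\delta\eta$.

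Let $M(t)$ be the propagator obtained by replacing $V$ with its second-order Taylor polynomial at $q_t$. Such a propagator preserves the Schwartz space and transforms $X$ and $P$ according to the linearized classical equations \cite{CR}. Hence $G(t):=M(t)D$ obeys
\begin{equation}\label{eq:G}
G^\dagger(X-q_t)G=\delta Z_t,\qquad G^\dagger(P-\dot q_t)G=\delta\dot Z_t,\qquad Z_t:=b(t)\eta+\kappa\delta\,a(t)\xi .
\end{equation}
The cubic term of $V$ is of order $\delta^3=\hbar/\kappa$, so it contributes a finite phase. We prove in Appendix~\ref{apd:packet} that, for $0\leq t\leq\tau_*$,
\begin{equation}\label{eq:approx}
\bigl\|e^{-iHt/\hbar}Df-G(t)f_t\bigr\|=O(\delta),\qquad
f_t:=e^{-i\theta(t)\eta^3}f,\qquad
\theta(t):=\frac1{6\kappa}\int_0^tV'''(q_s)\,b(s)^3\,ds .
\end{equation}

The probability of a positive outcome is thus $\langle f_t|\pos(q_t+\delta Z_t)|f_t\rangle+O(\delta)$. At $t=0$, the observable in this expression is $\pos(\xi)$. At $t=\tau_*/2$, we have $q_t>0$, so the expectation is $1-O(\delta^2)$ by Chebyshev's inequality. At $t=\tau_*$, Eq.~\eqref{eq:orbit} shows that the observable is $\pos(-\xi)$ and that $\theta=\frac13$. With $Y:=e^{i\eta^3/3}\xi e^{-i\eta^3/3}=\xi+\eta^2$, we arrive at
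\begin{equation}\label{eq:universal}
P_3(\T)=\frac23+\frac{\Delta(f)}{3}+O(\hbar^{1/3}),\qquad
\Delta(f):=\langle f|\pos(\xi)+\pos(-Y)|f\rangle-1 .
\end{equation}
The limit does not depend on the potential.

\subsection{Quantum violation}

Two nonzero projectors obey $\|\Pi_1+\Pi_2\|=1+\|\Pi_1\Pi_2\|$ \cite{DT}. Since the Schwartz functions are dense, $\sup_f\Delta(f)=\|\pos(\xi)\pos(-Y)\|$. The $\delta$-normalized eigenfunctions of $Y$ are $\langle\xi|y\rangle=\Ai(\xi-y)$, so
\begin{equation}
\sup_f\Delta(f)=\mu:=\|K\|,\qquad(Kg)(\xi):=\int_0^\infty\Ai(\xi+s)\,g(s)\,ds\quad\text{on }L^2(0,\infty).
\end{equation}
The square of $K$ is the Airy kernel operator of random matrix theory \cite{TW}. In Appendix~\ref{apd:airy}, we show that $0.1657<\mu<0.1751$. We also show that the real Gaussian wave function whose position distribution has mean $\frac{80}{81}$ and variance $\frac19$ achieves $\Delta(f)>0.0129$. This establishes the following.

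\begin{result}\label{res:given}
Let $V$ be smooth and bounded below, let its return time have a nondegenerate maximum, and let $\T$ be given by Eq.~\eqref{eq:kappa}. Then the states \eqref{eq:packet} have the scores \eqref{eq:universal}. The supremum of their limits as $\hbar\to0$ is $(2+\mu)/3$, which lies between $0.7219$ and $0.7251$. For all sufficiently small $\hbar$, some states score more than $0.7219$, and some Gaussian states score more than $0.6709$.
\end{result}

If Eq.~\eqref{eq:condition} holds only in an interval around $E_*$, the state must be projected onto those energies. This changes the state and its score by $O(\hbar^{1/3})$ (Appendix~\ref{apd:packet}), so the limits are the same, but a Gaussian state then becomes only approximately Gaussian. No projection is needed in the next example.

\section{Case study: Morse potential}\label{sec:morse}

Following Ref.~\cite{source}, we write $V(x)=D_e(1-e^{cx})^2$, with $\omega_0^2=2D_ec^2/m$ and $\lambda=2D_e/\hbar\omega_0$. In units with $m=c=\omega_0=1$, we have $V(x)=(1-e^x)^2/2$ and $\hbar=1/\lambda$. In Ref.~\cite{source}, the position was compared with the equilibrium point. We compare it instead with
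\begin{equation}
q_0=\ln(1+d),\qquad d:=\frac{\sqrt3-1}{2},
\end{equation}
so that $x-q_0$ is the coordinate of Sec.~\ref{sec:given}. Note that $2d^3=3d-1$ and $2d^3<d^2$.

\subsection{Classical bounds}

Let $\En:=E/D_e$. Trajectories with $\En>d^2$ cross $q_0$ with speed $v=\sqrt{\En-d^2}$, and the others never enter $x>q_0$. The variable $y=e^{-x}$ obeys $\ddot y=1-(1-\En)y$, which is positive for $x\geq q_0$. The ratio $r=-\dot y/\ddot y$ therefore obeys $\dot r=-1-(1-\En)r^2$. It equals $r_0=v/(d+\En)$ at $q_0$ and vanishes at the turning point. As a function of energy, the return time is
\begin{equation}
\tau(\En)=2\int_0^{r_0}\frac{dr}{1+(1-\En)r^2}.
\end{equation}
Differentiating with respect to $\En$, and using $1+(1-\En)r_0^2=\En(1+d)^2/(d+\En)^2$, we get
\begin{equation}
\tau-2(1-\En)\tau'=\frac{2r_0-4(1-\En)r_0'}{1+(1-\En)r_0^2}=\frac{2(\En-d)}{\En\sqrt{\En-d^2}}=:g(\En).
\end{equation}
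It follows that the derivative of $z\,\tau(1-(1-\En)z^2)$ with respect to $z$ is $g(1-(1-\En)z^2)$, so
\begin{equation}\label{eq:average}
\tau(\En)=\int_0^1g\bigl(1-(1-\En)z^2\bigr)\,dz .
\end{equation}
For our choice of $d$,
\begin{equation}
g'(\En)=-\frac{\En^2-3d\En+2d^3}{\En^2v^3}=-\frac{(\En-1)(\En-2d^3)}{\En^2v^3}.
\end{equation}
Thus $g$ has its global maximum on $\En>d^2$ at the dissociation energy $\En=1$. By Eq.~\eqref{eq:average}, so does $\tau$, with $\tau''(1)=g''(1)/5<0$. Converting to the variable $v$ gives
\begin{equation}
\tau_*=g(1)=2\sqrt{2\sqrt3-3},\qquad\kappa=\frac25(1-2d^3)=\frac{7-3\sqrt3}{5}.
\end{equation}

Every completed excursion below $q_0$ contains one below $x=0$, and the latter lasts at least $\pi$ \cite{source}. Hence $\Delta t_-(E)\geq\pi>\tau_*/2$, and Eq.~\eqref{eq:condition} holds at all energies for $\T=3\tau_*/2$.

\subsection{Quantum violation}

We can now apply Result~\ref{res:given} with $\hbar=1/\lambda$.

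\begin{result}\label{res:morse}
For the Morse potential, choose the reference position and the probing duration
\begin{equation}
q_0=\frac1c\ln\frac{1+\sqrt3}{2},\qquad\T=\frac{3\sqrt{2\sqrt3-3}}{\omega_0}.
\end{equation}
Every classical state obeys $P_3\leq\frac23$. For all sufficiently large $\lambda$, some quantum states achieve $P_3>0.7219$, and some Gaussian states achieve $P_3>0.6709$.
\end{result}

For comparison, the Morse scores in Ref.~\cite{source} were computed with at most seven levels and tend to $0.687$ for deep wells. The value $0.7219$ also exceeds the best known harmonic score and its conjectured upper bound. It remains below the proven upper bound in Eq.~\eqref{eq:harmonic}, which only Result~\ref{res:main} is shown to exceed.

\section{Conclusion}

For a particle in a static potential, the supremum of the quantum score is $1$, even when the classical bound $\frac23$ is required at all energies. Gaussian states approach this value, and every state can be certified in some trap. Gaussian states also violate the bound in a standard system, the Morse potential. Beyond harmonic dynamics, a violation therefore does not imply Wigner negativity of the prepared state. It rules out a joint classical description of the preparation and the evolution.

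For experiments, these results move the difficulty from the state to the trap and the measurement. Our statements are asymptotic, and we have not determined how large $R$ or $\lambda$ must be. The states are narrow compared with the ground state of the trap and cross the reference position quickly, so the timing, the position resolution, and the knowledge of the potential must all improve as the limit is approached. Noise has not been included, and it is known to raise the classical bound already in the harmonic case \cite{Huynh}.

Several questions remain. It would be useful to know the best score at a fixed amount of squeezing. Our nearly harmonic traps are probed at the shortest allowed duration, and we do not know whether such traps can also exceed the upper bound in Eq.~\eqref{eq:harmonic} at Tsirelson's original probing times. Finally, $(2+\mu)/3$ is optimal among the wave packets \eqref{eq:packet}, but we have not shown that it is the semiclassical limit of the largest score over all states.

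\appendix

\section{Evolution of the wave packet}\label{apd:packet}

Let $\chi$ be smooth and compactly supported, with $0\leq\chi\leq1$ and $\chi=1$ near the origin. Define
\begin{equation}
\varphi(t):=\chi(X-q_t)\,G(t)f_t .
\end{equation}
This wave function is smooth with compact support, so it lies in the domain of $H$ however fast $V$ grows. The functions $f_t$ with $0\leq t\leq\tau_*$ do not depend on $\delta$ and form a bounded set in the Schwartz space. Thus any fixed polynomial in $\xi$ and $\eta$, applied to $f_t$, has uniformly bounded norm. Since $|1-\chi(y)|\leq C|y|$, Eq.~\eqref{eq:G} gives
\begin{equation}\label{eq:cutoff}
\|\varphi(t)-G(t)f_t\|\leq C\delta\|Z_tf_t\|=O(\delta).
\end{equation}

Let $F_t(y)$ be $V(q_t+y)$ minus its second-order Taylor polynomial at $y=0$. Using $[P^2,\chi]=-2i\hbar\chi'P-\hbar^2\chi''$ and $\hbar\dot\theta=\delta^3V'''(q_t)b^3/6$, we compute
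\begin{equation}\label{eq:residual}
\begin{aligned}
G^\dagger(i\hbar\partial_t-H)\varphi={}&\chi(\delta Z_t)\Bigl[\frac{\delta^3}{6}V'''(q_t)\,b^3\eta^3-F_t(\delta Z_t)\Bigr]f_t\\
&+i\hbar\delta\,\chi'(\delta Z_t)\dot Z_tf_t+\frac{\hbar^2}{2}\chi''(\delta Z_t)f_t .
\end{aligned}
\end{equation}
The second line is $O(\delta^4)$ because $\hbar=\kappa\delta^3$. By Taylor's theorem, $\chi(y)\,|F_t(y)-V'''(q_t)y^3/6|\leq Cy^4$ for all $y$, uniformly in $t$. The norm of the first line is therefore at most
\begin{equation}
\frac{\delta^3}{6}|V'''(q_t)|\,\bigl\|(b^3\eta^3-Z_t^3)f_t\bigr\|+C\delta^4\|Z_t^4f_t\|=O(\delta^4),
\end{equation}
where we used $Z_t-b\eta=\kappa\delta a\xi$. Duhamel's formula now gives
\begin{equation}
\|e^{-iHt/\hbar}\varphi(0)-\varphi(t)\|\leq\frac1\hbar\int_0^t\|(i\hbar\partial_s-H)\varphi(s)\|\,ds=O(\delta).
\end{equation}
Together with Eq.~\eqref{eq:cutoff} at times $0$ and $t$, this proves Eq.~\eqref{eq:approx}.

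For the energy projection, write $H-E_*=v_*(P-v_*)+(P-v_*)^2/2+V(X)-V(0)$. The same estimates give $\|(H-E_*)\varphi(0)\|=O(\delta)$. The component of $\varphi(0)$ outside any fixed energy interval around $E_*$ thus has norm $O(\delta)$. By Eq.~\eqref{eq:cutoff}, the same holds for $Df$.

\section{Bounds on the Airy integrals}\label{apd:airy}

We use $\Ai''(u)=u\Ai(u)$, the positivity of $\Ai$ on $u\geq0$, $\int_0^\infty\Ai(u)\,du=\frac13$, and the tabulated values \cite{AS}
\begin{equation}
\begin{aligned}
\Ai(0)&\approx0.355\,028\,1,&\qquad\Ai'(0)&\approx-0.258\,819\,4,\\
\Ai(1)&\approx0.135\,292\,4,&\Ai'(1)&\approx-0.159\,147\,4 .
\end{aligned}
\end{equation}

\subsection{General states}

The Hilbert-Schmidt norm bounds $\mu$ from above. An antiderivative of $3u\Ai^2$ is $u^2\Ai^2-u(\Ai')^2+\Ai\Ai'$, so
\begin{equation}
\mu^2\leq\int_0^\infty u\Ai(u)^2\,du=-\tfrac13\Ai(0)\Ai'(0)<0.1751^2 .
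\end{equation}
For the lower bound, the trial function $\sqrt2e^{-\xi}$ gives $\mu\geq2\int_0^\infty ue^{-u}\Ai(u)\,du$. The exponential lies above its cubic Taylor polynomial at $u=\frac32$, that is,
\begin{equation}
e^{-u}\geq e^{-3/2}\Bigl(\frac{67}{16}-\frac{29}{8}u+\frac54u^2-\frac16u^3\Bigr).
\end{equation}
Integrating by parts, the moments $\int_0^\infty u^j\Ai(u)\,du$ for $j=1,2,3,4$ are $-\Ai'(0)$, $\Ai(0)$, $\frac23$, and $-6\Ai'(0)$. Therefore
\begin{equation}
\mu\geq2e^{-3/2}\Bigl[-\frac{51}{16}\Ai'(0)-\frac{29}{8}\Ai(0)+\frac56\Bigr]>0.1657 .
\end{equation}

\subsection{Gaussian states}

Take $f(\xi)=(2\pi s)^{-1/4}e^{-(\xi-\xi_0)^2/4s}$. Inserting the Fourier representation of $\Ai$ and completing the cube gives
\begin{equation}
\langle y|f\rangle=\int\Ai(\xi-y)f(\xi)\,d\xi=(8\pi s)^{1/4}e^{sz+2s^3/3}\Ai(z+s^2),\qquad z:=\xi_0-y .
\end{equation}
Choose $s=\frac19$ and $\xi_0=1-s^2=\frac{80}{81}$. The event $Y<0$ corresponds to $z>\xi_0$, so
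\begin{equation}
\Pr(Y<0)\geq\sqrt{8\pi s}\,e^{2s\xi_0}\int_1^\infty\Ai(u)^2\,du
=\frac{\sqrt{8\pi}}{3}e^{160/729}\bigl[\Ai'(1)^2-\Ai(1)^2\bigr]>0.0146 .
\end{equation}
With $\nu:=\xi_0/\sqrt s=\frac{80}{27}$, the usual Gaussian tail bound gives
\begin{equation}
\Pr(\xi<0)\leq\frac{e^{-\nu^2/2}}{\nu\sqrt{2\pi}}<0.0017 .
\end{equation}
Hence $\Delta(f)=\Pr(Y<0)-\Pr(\xi<0)>0.0129$.

\end{document}
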